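\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Invertibility of Toeplitz + Hankel operators with almost periodic symbols and the trinomial factorization problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For unrelated symbols with almost periodic discontinuities, the invertibility and even the Fredholmness of $T(a)+H(b)$ depend on the almost periodic factorization of a matrix function. We give a necessary and sufficient condition for invertibility when $a$ and $b$ are analytic quasiperiodic matrix functions with two frequencies. It is an exponential lower bound for scalar determinants attached to the convergents of the frequency ratio. We deduce that canonical factorization is generic for two frequencies, which is known to be false for three. We also solve the factorization problem for the triangular matrix function with the entry $c_{-1}e_{-\nu}+c_0+c_1e_\alpha$, $\alpha/\nu$ irrational, for every interval length $\la$. Factorization fails for exactly $\lfloor\la/(\alpha+\nu)\rfloor$ values of an explicit quotient of the coefficients.
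\end{abstract}

\section{Introduction}

The subject of this paper is the operator
\[
T(a)+H(b):\ f\mapsto P(af)+P(b\,Jf)
\]
on the Hardy space $H^p(\T)^N$, $1<p<\infty$. The symbols $a,b$ are bounded $N\times N$ matrix functions, $P$ is the Riesz projection, and $(Jf)(t)=t^{-1}f(t^{-1})$. We write $\wt a(t)=a(t^{-1})$. Unless stated otherwise, $p=2$.

For $N=1$ and $a=b$, Basor and Ehrhardt \cite{BE1,BE2} characterized Fredholmness by an asymmetric factorization of $a$ together with an $A_p$-condition. Their criterion can be tested in examples because the factorization is scalar. The same is true for piecewise continuous symbols with $a\wt a=b\wt b$ \cite{BE3}. For unrelated symbols one has instead the following standard reduction (see \cite{Eh,DS}).

\begin{proposition}\label{p1.1}
Let $a$ be boundedly invertible, and put
\begin{equation}\label{Phi}
\Phi=\begin{pmatrix}a-b\,\wt a^{-1}\wt b& b\,\wt a^{-1}\\ -\wt a^{-1}\wt b&\wt a^{-1}\end{pmatrix}.
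\end{equation}
Then $T(\Phi)$ is invertible (Fredholm) on $H^p$ if and only if both operators $T(a)\pm H(b)$ are invertible (Fredholm) on $H^p$.
\end{proposition}

For piecewise continuous symbols this still gives an explicit Fredholm criterion. For almost periodic discontinuities it leads to an unsolved factorization problem, which we now recall.

Let $\theta(t)=\exp\frac{t+1}{t-1}$ and $e_\la=\theta^\la$ for $\la\in\R$. The closed algebras generated by all $e_\la$, and by those with $\pm\la\ge0$, are denoted by $AP$ and $AP_\pm$. The absolutely convergent series in the $e_\la$ form the algebra $APW$. An invertible $f\in AP$ can be written as $e_\kappa\exp g$ with $g\in AP$, and $\kappa$ is its \emph{mean motion}. An \emph{$AP$ factorization} of a matrix function is a representation
\[
F=F_-\diag(e_{\kappa_1},\dots,e_{\kappa_N})F_+
\]
in which $F_\pm$ and $F_\pm^{-1}$ have entries in $AP_\pm$. It is \emph{canonical} if all $\kappa_j$ vanish. The following facts can be found in the monograph \cite{BKS}.

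\begin{theorem}\label{t1.2}
If $F\in AP^{N\times N}$ and $T(F)$ is Fredholm, then $T(F)$ is invertible, $F$ is invertible, and $\det F$ has mean motion zero. If $F\in APW^{N\times N}$, then $T(F)$ is invertible if and only if $F$ has a canonical $AP$ factorization.
\end{theorem}

The factors are bounded here, so no $A_p$-condition has to be checked. The difficulty is to decide whether they exist. They need not, even for $2\times2$ polynomials with two frequencies \cite{KS}.

To state our main result we fix an irrational $\om\in(0,1)$. For a continuous matrix function $F$ on $\T^2$ put
\[
T_\om(F)=T\big(F(\theta,\theta^\om)\big),\qquad H_\om(F)=H\big(F(\theta,\theta^\om)\big).
\]
The tilde now corresponds to $\wt F(z_1,z_2)=F(z_1^{-1},z_2^{-1})$. For invertible $F$, the mean motion of $\det F(\theta,\theta^\om)$ is zero if and only if $\det F$ has winding number zero in each variable. We call $F$ \emph{admissible} if it is real analytic and invertible and has this property.

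Since $\pi_2(GL_N)=0$, an admissible $F$ is homotopic to a constant, and so it is a product of exponentials of continuous functions. Approximating the exponents by trigonometric polynomials leaves an analytic factor close to $I$. Therefore
\begin{equation}\label{exp}
F=e^{X_1}\cdots e^{X_k}
\end{equation}
with real analytic $X_j$. We fix such a representation. Let $h/q$ run through the convergents of $\om$. For complex $\sigma$ with small real part put $F_{q,\sigma}(t)=F(t^q,e^\sigma t^h)$ and
\begin{equation}\label{Delta}
\Delta_q(\sigma)=\det\Big(T(F_{q,\sigma})\,e^{-T((X_k)_{q,\sigma})}\cdots e^{-T((X_1)_{q,\sigma})}\Big).
\end{equation}
This operator determinant involves only analytic symbols of one variable. It vanishes exactly when $T(F_{q,\sigma})$ is not invertible.

\begin{theorem}\label{t1.3}
Let $a,b$ be real analytic $N\times N$ matrix functions on $\T^2$. Then $T_\om(a)+H_\om(b)$ is invertible if and only if the following conditions hold:
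\begin{itemize}
\item[(a)] $a$ is admissible.
\item[(b)] There are $\eps,C>0$ such that the determinants \eqref{Delta} of the function $F=\Phi$ in \eqref{Phi} satisfy
\begin{equation}\label{crit}
|\Delta_q(\sigma)|\ge C^{-q}\qquad\text{for }|\Re\sigma|\le\eps
\end{equation}
for infinitely many convergents.
\end{itemize}
In this case \eqref{crit} holds, with suitable $\eps$ and $C$, for all large $q$, and the operator is invertible on $H^p$ for every $1<p<\infty$. If $b=0$, one may take $F=a$.
\end{theorem}

No arithmetic condition on $\om$ is needed. It is not surprising that a uniform bound for the inverses of rational approximants suffices; see \cite{Ka} for an approximation approach to factorability. Condition \eqref{crit} gives only an exponential bound for these inverses. Its advantage is that it concerns scalar analytic functions and can be verified by counting zeros. This leads to the next result.

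\begin{theorem}\label{t1.4}
\begin{itemize}
\item[(a)] Let $F$ be admissible. Let $I\ni0$ be an open interval such that $F$ continues analytically to an invertible function near $\{|z_1|=1,\ \log|z_2|\in I\}$, and put $F_s(z_1,z_2)=F(z_1,e^sz_2)$. Let $E$ be the set of $s\in I$ for which $T_\om(F_s)$ is not invertible. Then either $E=I$ or $E$ is discrete in $I$. In the second case, $s\in E$ if and only if there are numbers $\sigma_q$ with $\Re\sigma_q\to s$ such that $T(F_{q,\sigma_q})$ is not invertible for all large $q$.
\item[(b)] Consider the continuous invertible $F$ on $\T^2$ whose determinant has zero winding numbers. Those with invertible $T_\om(F)$ form an open and dense subset. Those for which $F(\theta,\theta^\om)$ has a canonical $AP$ factorization are dense.
\end{itemize}
\end{theorem}

For one frequency, part (b) is the classical genericity of zero partial indices \cite{GK1}. For three frequencies it is false, by a theorem of Brudnyi, Rodman and Spitkovsky \cite{BRS}. Thus Theorem \ref{t1.4} decides the remaining case.

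The most studied test case of $AP$ factorization is the function
\begin{equation}\label{tri}
G=\begin{pmatrix}e_{-\la}&0\\ f&e_\la\end{pmatrix},\qquad f=c_{-1}e_{-\nu}+c_0+c_1e_\alpha,
\end{equation}
where $\alpha,\nu,\la>0$, $\alpha/\nu$ is irrational, and $c_{-1}c_0c_1\ne0$. Karlovich and Spitkovsky \cite{KS} settled the case $\la\le\alpha+\nu$. For $\la>\alpha+\nu$ answers are known in special ranges of the parameters (see \cite{BKST,BKS}), and to our knowledge the general case has been open.

Put $\gamma=\alpha+\nu$ and $m=\lfloor\la/\gamma\rfloor$. Consider walks in the interval $(0,\la)$ with steps $+\alpha$ and $-\nu$. Let $N_k(x,T)$ be the number of sets of $k$ such walks of length $T$ which start in $x+\gamma\Z$ and never occupy the same point at the same time.

\begin{theorem}\label{t1.5}
There are numbers $r_1>\dots>r_m>0$, depending only on $\alpha,\nu,\la$, such that
\[
r_1\cdots r_k=\lim_{T\to\infty}N_k(x,T)^{1/T}\qquad(1\le k\le m)
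\]
for all $x$ outside a countable set. Put
\[
\varrho=|c_0|\,|c_1|^{-\nu/\gamma}|c_{-1}|^{-\alpha/\gamma}.
\]
If $\varrho\notin\{r_1,\dots,r_m\}$, then $G$ has a canonical $AP$ factorization. Otherwise $G$ has no $AP$ factorization at all.
\end{theorem}

For $\la=\gamma$ there is one walk and $r_1=1$, which is the example of \cite{KS}. In general the $r_k$ are growth rates, and we do not have closed expressions for them. Theorem \ref{t1.5} allows an arbitrary third frequency $\la$; otherwise we do not treat three or more frequencies. In the last section both theorems are applied to the Fredholmness of scalar operators $T(a)+H(b)$.

Several ideas below come from other subjects. The passage to orbits is the trajectory method for weighted shifts \cite{AL}. Damanik and Lenz \cite{DL} used Boshernitzan's lower bound for word frequencies to prove uniformity of locally constant $SL(2,\R)$ cocycles, and Lemma \ref{l2.4} is modeled on their argument. Our operators have infinite range and infinitely many channels, so there is no finite-dimensional cocycle, and we work with determinants instead. The use of convex functions with integer slopes follows Avila's global theory \cite{Av,AJS}.

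\section{Proof of Theorem \ref{t1.3}}\label{s2}

We begin with some preparations. The Cayley and Fourier transforms identify $H^2(\T)$ with $L^2(0,\infty)$. Under this identification
\[
T(e_\la)u(y)=u(y-\la),\qquad H(e_\la)u(y)=-u(\la-y),
\]
where $u$ is extended by zero.

More generally, let $\Lambda\subset\R$ be a finitely generated group, and let $\cG$ consist either of the maps $y\mapsto y+\mu$ or of the maps $y\mapsto\pm y+\mu$, $\mu\in\Lambda$. For an open interval $\Omega$ consider the operator
\[
(Au)(y)=\sum_{g\in\cG}c_g\,u(g^{-1}y),\qquad \sum_g\|c_g\|<\infty,
\]
on $L^2(\Omega)^N$. Call $x$ \emph{generic} if the points $gx$ are distinct and none of them is an endpoint of $\Omega$. This excludes countably many $x$. For generic $x$ the same formula defines an operator $A_x$ on $\ell^2(\cG x\cap\Omega)^N$.

\begin{lemma}\label{l2.1}
$A$ is invertible if and only if the operators $A_x$, $x$ generic, are invertible with uniformly bounded inverses.
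\end{lemma}

\begin{proof}
Put $\mathfrak m(A)=\inf_{\|u\|=1}\|Au\|$. Since $A^*$ has the same form as $A$, it suffices to show that $\mathfrak m(A)=\inf_x\mathfrak m(A_x)$. We may assume that only finitely many $c_g$ are nonzero.

Given a finitely supported $v$ on the orbit of $x$, put $u=\sum_yv(y)\chi_{(y-\delta,y+\delta)}$. For small $\delta$ the function $Au$ arises from $A_xv$ in the same way. Hence $\mathfrak m(A)\le\mathfrak m(A_x)$.

Conversely, let $u\in L^2(\Omega)^N$. Let $S\subset\cG$ consist of the maps whose translation part lies in a large symmetric box of $\Lambda$, and let $u_x$ be the restriction of $u$ to $Sx$. Then $\int\|u_x\|^2dx=|S|\,\|u\|^2$. Apart from $o(|S|)$ elements $g$, the value $(A_xu_x)(gx)$ equals $(Au)(gx)$ for $g\in S$ and zero for $g\notin S$. Thus $\int\|A_xu_x\|^2dx=|S|(\|Au\|^2+o(1))$, which gives the opposite inequality.
\end{proof}

For $A=T_\om(F)$ the operator $A_x$ is the convolution with the Fourier coefficients $F_n$, compressed to the set of $n\in\Z^2$ with $n_1+\lfloor x+n_2\om\rfloor\ge0$. To describe such sets we use \emph{words} $w\in\{0,1\}^\Z$. Choose integers $y_j$ with $y_{j+1}-y_j=w_j$, and let $T_w(F)$ be the compression of the convolution to $\{n:n_1+y_{n_2}\ge0\}$. In the coordinates $j=n_2$ and $d=n_1+y_{n_2}$ it acts on $\ell^2(\Z;\cH)$, where $\cH=\ell^2(\Z_+)^N$.

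The words given by $y_j=\lfloor x+j\om\rfloor$ with generic $x$ will be called \emph{Sturmian}. The $q$-periodic word given by $y_j=\lfloor jh/q\rfloor$ is denoted by $w^q$. From now on $q$ and $Q$ are large denominators of convergents.

\begin{lemma}\label{l2.2}
The word $w^q$ and any Sturmian word have the same subwords of length $q-1$. In a Sturmian word each of them occurs on a set of positions which has density greater than $1/(2q)$ and whose points are at least $q$ apart.
\end{lemma}

\begin{proof}
For $x\in[0,1)$ the first $q-1$ letters are determined by the integers $\lfloor j\om\rfloor$ and by the position of $x$ relative to the points $1-\{j\om\}$, $0<j<q$. Since $|\om-h/q|<q^{-2}$, we have $\lfloor j\om\rfloor=\lfloor jh/q\rfloor$ for these $j$. These integers also determine the order of the points, because for $j<j'$ we have $\{j\om\}<\{j'\om\}$ if and only if $\lfloor j'\om\rfloor-\lfloor j\om\rfloor=\lfloor(j'-j)\om\rfloor$. Hence $\om$ and $h/q$ produce the same $q$ subwords, one for each arc of the partition.

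Each arc has length at least $\delta=\min_{0<j<q}\dist(j\om,\Z)$. By the best approximation property of convergents, $\delta>1/(2q)$. The visits of $x+j\om$ to a half-open subarc of length $\delta$ have density $\delta$ and are at least $q$ apart.
\end{proof}

Let $F$ be admissible with the representation \eqref{exp}. Put $|n|=|n_1|+|n_2|$, and fix $c>0$ such that the norm $\|f\|_*=\sum e^{2c|n|}\|f_n\|$ is finite for $F$ and for all $X_j$.

A \emph{family} $D$ assigns to every word $w$ an operator $D_w$ on $\ell^2(\Z;\cH)$, in such a way that shifting the word shifts the blocks $D_w(i,j)$. It has \emph{radius} $r$ if $D_w(i,j)$ vanishes for $|i-j|>r$ and depends only on the letters $w_l$ with $|l-i|\le r$ and $|l-j|\le r$. Put
\[
|D|=\sum_i\sup_w\|D_w(i,0)\|,
\]
and define $|D|_1$ in the same way with the trace norm. Note that $\|D_w\|\le|D|$.

Let $\cA$ consist of the sums $D=\sum_rD^{(r)}$, with $D^{(r)}$ of radius $r$ and $\sum e^{cr}|D^{(r)}|<\infty$, normed by the infimum of this sum. Radii add under multiplication, so $\cA$ is a Banach algebra. Using $|\cdot|_1$ instead we obtain an ideal $\cJ$. The family $T[f]=(T_w(f))$ has norm at most $\|f\|_*$ in $\cA$.

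\begin{lemma}\label{l2.3}
The family $D=T[F]e^{-T[X_k]}\cdots e^{-T[X_1]}$ belongs to $I+\cJ$.
\end{lemma}

\begin{proof}
The family $T[z^{n+n'}]-T[z^n]T[z^{n'}]$ has radius $|n|+|n'|$ and only one nonzero diagonal. It acts only on those lattice points which the translation by $n'$ moves out of the region, and there are at most $|n'|$ of them for each $j$. Summing over Fourier coefficients gives
\[
\|T[fg]-T[f]T[g]\|_\cJ\le C\|f\|_*\|g\|_*.
\]
By induction, $\|T[X^l]-T[X]^l\|_\cJ\le Cl\|X\|_*^l$. Hence $T[e^X]-e^{T[X]}\in\cJ$, and the assertion follows from \eqref{exp}.
\end{proof}

For the rest of this section $D$ is this family. For $|\Re\sigma|\le c/2$ let $D^\sigma$ have the blocks $e^{\sigma(i-j)}D_w(i,j)$. Omitting the terms of radius greater than $r$ gives a family $D^{\sigma,r}$ of radius $r$ with
\begin{equation}\label{trunc}
|D^\sigma-D^{\sigma,r}|\le Ce^{-cr/2}.
\end{equation}

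Let $\wh D_q(\sigma)$ be the action of $D^\sigma_{w^q}$ on $q$-periodic sequences, that is, on $\cH^q$. For real $s$, the operator $D^s_{w^q}$ is the direct integral of the operators $\wh D_q(s+i\xi)$, $0\le\xi<2\pi/q$. A $q$-periodic sequence is a function of $qn_1+hn_2\in\Z_+$, and on such functions $T[f]^\sigma$ acts as $T(f_{q,\sigma})$. Therefore
\[
\Delta_q(\sigma)=\det\wh D_q(\sigma),\qquad\|\wh D_q(\sigma)-I\|_1\le Cq.
\]
The function $\Delta_q$ is analytic. Conjugation with $\diag(e^{2\pi ij/q})$ shows that it has period $2\pi i/q$. The standard estimates for operator determinants \cite{GK2} give
\begin{equation}\label{detest}
|\Delta_q(\sigma)|\le e^{Cq},\qquad|\Delta_q(\sigma)|\,\|\wh D_q(\sigma)^{-1}\|\le e^{Cq}.
\end{equation}

The next two lemmas improve an exponential bound for the inverse to a subexponential one.

\begin{lemma}\label{l2.4}
Let $s\in[-c/2,c/2]$, and suppose that $|\Delta_Q(s)|\ge C_0^{-Q}$ for infinitely many $Q$. Then for every $\eta>0$ and all sufficiently large $q$,
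\[
\|D^s_{w^q}f\|\ge e^{-\eta q}\|f\|
\]
whenever $f$ is supported in an interval of length at most $q/4$.
\end{lemma}

\begin{proof}
We may assume that $\eta<c/10$. Suppose that the inequality fails for some $q$ and some unit vector $f$, and put $r=\lfloor q/4\rfloor$. If $q$ is large, then $\|D^{s,r}_{w^q}f\|\le2e^{-\eta q}$ by \eqref{trunc}. The vector $D^{s,r}_{w^q}f$ is supported in an interval of $q-1$ sites, and it is determined by the subword on this interval.

Let $Q$ be large compared with $q$. We apply Lemma \ref{l2.2} to $q$ and to $Q$, and find at least $Q/(3q)$ disjoint copies of this subword within one period of $w^Q$. The corresponding translates of $f$ have disjoint supports, and so do their images under $D^{s,r}_{w^Q}$. Using \eqref{trunc} again, we see that $\wh D_Q(s)$ has norm at most $3e^{-\eta q}$ on their span. So it has at least $Q/(3q)$ singular values not exceeding $3e^{-\eta q}$.

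Now suppose that this happens for infinitely many $q$. Choose $M$ large values $q_1,\dots,q_M$ among them with $q_{i+1}\ge2q_i$. Then choose a large $Q$ with $|\Delta_Q(s)|\ge C_0^{-Q}$. Let $n(t)$ count the singular values of $\wh D_Q(s)$ which are at most $e^{-t}$. Put $t_0=0$ and $t_i=\eta q_i-\log3$, so that $t_i-t_{i-1}\ge\eta q_i/2$. The singular values greater than one contribute at most $CQ$ to $\log|\Delta_Q(s)|$, because $\|\wh D_Q(s)-I\|$ is bounded and the trace norm is $O(Q)$. Hence
\[
\log|\Delta_Q(s)|\le CQ-\int_0^\infty n(t)\,dt\le CQ-\sum_{i=1}^M\frac{Q}{3q_i}\,\frac{\eta q_i}{2}=\Big(C-\frac{M\eta}{6}\Big)Q.
\]
For large $M$ this is a contradiction.
\end{proof}

\begin{lemma}\label{l2.5}
Suppose that \eqref{crit} holds with $\eps\le c/2$ for all $q$ in an infinite set $\cQ$. Then for every $\eta>0$ and all sufficiently large $q\in\cQ$, the inverse $R_q$ of $D_{w^q}$ satisfies
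\[
\|R_q(i,j)\|\le e^{\eta q-\eps|i-j|/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{crit} and \eqref{detest}, $D^\sigma_{w^q}$ has an inverse of norm at most $e^{C_1q}$ for $|\Re\sigma|\le\eps$. Its blocks are $e^{\sigma(i-j)}R_q(i,j)$. This is clear for imaginary $\sigma$ and extends by analyticity. Hence $\|R_q(i,j)\|\le e^{C_1q-\eps|i-j|}$.

Suppose that the assertion fails for some $\eta$ and infinitely many $q\in\cQ$. After a shift of the word it fails for $j=0$ and a column $u(i)=R_q(i,0)e$ with $\|e\|=1$. Introduce the strictly convex function
\[
\Psi(t)=\frac\eps2|t|+\frac\eps4\big(\sqrt{1+t^2}-1\big),
\]
whose slopes lie in $[-3\eps/4,3\eps/4]$. Then
\[
M:=\max_i\|u(i)\|e^{q\Psi(i/q)}>e^{\eta q}.
\]
By the first estimate, the maximum is attained at a point $i_0$ with $|i_0|\le4C_1q/\eps$. Put $t_0=i_0/q$, and let $s_q$ be the slope of a supporting line of $\Psi$ at $t_0$. Passing to a subsequence, we may assume that $s_q\to s$. Since $t_0$ stays bounded, there is a $\kappa>0$ such that
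\[
\Psi(t)-\Psi(t_0)-s_q(t-t_0)\ge2\kappa|t-t_0|\qquad\text{for }|t-t_0|\ge1/8.
\]

Consider $v(i)=M^{-1}e^{q\Psi(t_0)+s(i-i_0)}u(i)$. We have $\|v(i_0)\|=1$. For large $q$ we also have $\|v(i)\|\le e^{-\kappa|i-i_0|}$ whenever $|i-i_0|\ge q/8$. The vector $D^s_{w^q}v$ is supported at $i=0$. Since $\Psi(t_0)-s_qt_0\le\Psi(0)=0$, its norm is
\[
M^{-1}e^{q\Psi(t_0)-si_0}\le e^{-\eta q+o(q)}.
\]
Let $f$ be the restriction of $v$ to $|i-i_0|<q/8$. Then $\|f\|\ge1$ and
\[
\|D^s_{w^q}f\|\le e^{-\eta q+o(q)}+Ce^{-\kappa q/8}.
\]
This contradicts Lemma \ref{l2.4}.
\end{proof}

\begin{proposition}\label{p2.6}
For admissible $F$ the following are equivalent:
\begin{itemize}
\item[(i)] $T_\om(F)$ is invertible.
\item[(ii)] For some $\eps,C>0$, \eqref{crit} holds for all large $q$.
\item[(iii)] For some $\eps,C>0$, \eqref{crit} holds for infinitely many $q$.
\end{itemize}
\end{proposition}

\begin{proof}
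The exponentials in $D$ are invertible in $\cA$. By Lemma \ref{l2.1}, condition (i) therefore says that the operators $D_w$ are uniformly invertible for Sturmian $w$.

(i)$\Rightarrow$(ii): Let $\mathfrak m(D_w)\ge\mu>0$ for Sturmian $w$. Fix $r$ with $|D-D^{0,r}|<\mu/10$, and put $D'=D^{0,r}_{w^q}$. By Lemma \ref{l2.2}, for large $q$ we have $\|D'f\|\ge0.9\mu\|f\|$ if $f$ is supported in an interval of $\ell=\lfloor q/4\rfloor$ sites. Let $\chi$ run through the characteristic functions of all such intervals. For arbitrary $f$,
\[
\sum_\chi\|\chi f\|^2=\ell\|f\|^2,\qquad\sum_\chi\|(D'\chi-\chi D')f\|^2\le C_r\|f\|^2.
\]
Applying the first identity also to $D'f$, we get $\mathfrak m(D')\ge0.9\mu-O(\ell^{-1/2})$. Since $|D^s-D|=O(|s|)$, there is an $\eps>0$ such that $\mathfrak m(D^s_{w^q})\ge\mu/2$ for $|s|\le\eps$ and large $q$.

The same bound holds for $\wh D_q(\sigma)$, $|\Re\sigma|\le\eps$. These operators have index zero, so they are invertible, and
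\[
|\Delta_q(\sigma)|^{-1}\le\exp\|\wh D_q(\sigma)^{-1}-I\|_1\le e^{Cq}.
\]

(ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i): We may assume that $\eps\le c/2$. Let $\eta=\eps/32$, take $q$ as in Lemma \ref{l2.5}, and put $r=\lfloor q/4\rfloor$. Let $w$ be Sturmian. For each $j$ choose, by Lemma \ref{l2.2}, a shift $w'$ of $w^q$ which agrees with $w$ on $q-1$ sites centered at $j$. Let $g$ be the $j$th column of $D_{w'}^{-1}$, and let $g'$ be its restriction to $|i-j|\le q/8$. Define $R$ to be the operator whose $j$th column is $g'$.

Since $D^{0,r}_wg'=D^{0,r}_{w'}g'$, the $j$th column of $D_wR-I$ equals
\[
(D_w-D_w^{0,r})g'-(D_{w'}-D_{w'}^{0,r})g'-D_{w'}(g-g').
\]
By \eqref{trunc} and Lemma \ref{l2.5}, the norms of its blocks are bounded by a sequence which depends only on $i-j$ and has sum at most
\[
Ce^{\eta q}\big(e^{-cr/2}+e^{-\eps q/16}\big).
\]
For a fixed large $q$ this is less than $1/2$. Hence $D_w$ has a right inverse which is bounded uniformly in $w$. The same construction with rows gives a left inverse.
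\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.3}]
Put $A^\pm=T_\om(a)\pm H_\om(b)$, and apply Lemma \ref{l2.1} to the group containing the reflections. On a generic orbit, multiply the value at $gx$ by $1$ if $g$ preserves orientation and by $-1$ otherwise. This unitary operator transforms $A^+_x$ into $A^-_x$. Hence $A^+$ is invertible if and only if $A^-$ is.

Suppose that $A^+$ is invertible. Translating compactly supported functions in $L^2(0,\infty)^N$ to infinity shows that the convolution with symbol $a$ is bounded below on $L^2(\R)^N$. So $a$ is invertible on $\T^2$.

For invertible $a$, Proposition \ref{p1.1} now shows that $A^+$ is invertible if and only if $T_\om(\Phi)$ is. Since $\det\Phi=\det a/\det\wt a$, the winding numbers of $\det\Phi$ are twice those of $\det a$. By Theorem \ref{t1.2} condition (a) is necessary, and it makes $\Phi$ admissible. It remains to apply Proposition \ref{p2.6} to $\Phi$, or to $a$ if $b=0$.

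If $T_\om(\Phi)$ is invertible, its symbol has a canonical factorization with bounded factors. This gives invertibility on every $H^p$.
\end{proof}

\section{Proof of Theorem \ref{t1.4}}

We keep the notation of Section \ref{s2} and put $I_0=(-c/2,c/2)$. If \eqref{exp} is continued to $F_s$, $s\in I_0$, the determinants of $F_s$ are $\Delta_q(\sigma+s)$. Let $Z_q$ be the set of real parts of the zeros of $\Delta_q$, and put
\[
L_q(s)=\fr{1}{2\pi}\int_0^{2\pi/q}\log|\Delta_q(s+i\xi)|\,d\xi .
\]
Now $\Delta_q$ is an analytic function of $e^{q\sigma}$. By Jensen's formula, if it is not identically zero, then $L_q$ is convex and piecewise linear on $I_0$. Its slope jumps by a positive integer at each point of $Z_q$. By \eqref{detest}, $L_q\le C$.

\begin{lemma}\label{l3.1}
Suppose that $\limsup_qL_q(s_1)>-\infty$ for some $s_1\in I_0$. Then the set $E$ of $s\in I_0$ for which $T_\om(F_s)$ is not invertible is discrete in $I_0$. It consists of those $s$ for which $\dist(s,Z_q)\to0$.
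\end{lemma}

\begin{proof}
Let $\cQ$ be an infinite set along which $L_q(s_1)$ is bounded below. By convexity, the functions $L_q$, $q\in\cQ$, and their slopes are locally uniformly bounded. Hence the number of points of $Z_q$ in a compact subinterval of $I_0$ is bounded for $q\in\cQ$. It follows that the set $E'$ of those $s$ with $\dist(s,Z_q)\to0$ along $\cQ$ is discrete in $I_0$.

Let $s\notin E'$. Then there is an $\eps>0$ such that $\Delta_q$ has no zeros in $|\Re\sigma-s|<2\eps$ for infinitely many $q\in\cQ$. In this strip $C-q^{-1}\log|\Delta_q|$ is nonnegative, harmonic and periodic. Its mean on the central line is $C-L_q(s)$, which is bounded. By Harnack's inequality it is bounded on $|\Re\sigma-s|\le\eps$, uniformly in $q$. Thus $F_s$ satisfies condition (iii) of Proposition \ref{p2.6}. This proves $E\subset E'$.

In particular some $s$ lies outside $E$. For every such $s$, condition (ii) shows that $L_q(s)$ is bounded below and that $\dist(s,Z_q)$ stays away from zero for all large $q$. So we can repeat the argument with $\cQ$ containing all large $q$, and then $E=E'$.
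\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.4}]
(a) Let $s_0\in I$, and apply the above to the admissible function $F_{s_0}$. If the corresponding neighborhood of $s_0$ is not contained in $E$, then Proposition \ref{p2.6}(ii) verifies the hypothesis of Lemma \ref{l3.1}. Hence every $s_0$ has a neighborhood which either lies in $E$ or meets $E$ in a discrete set. Since $I$ is connected, the same alternative occurs at all points. The description of $E$ is the one in Lemma \ref{l3.1}.

(b) Openness is clear. By the argument leading to \eqref{exp}, it suffices to approximate $F=e^{X_1}\cdots e^{X_k}$, where the $X_j$ are trigonometric polynomials. For complex $\zeta$ put
\[
F^\zeta=e^{\zeta X_1}\cdots e^{\zeta X_k},
\]
and let $u_q(\zeta)$ be the number $L_q(0)$ formed for $F^\zeta$. The determinants are entire in $\zeta$ and equal to one at $\zeta=0$. So $u_q$ is subharmonic and $u_q(0)=0$. The proof of Lemma \ref{l2.3} gives a bound $u_q\le C$ on $|\zeta|\le2$ which is independent of $q$. By the submean inequality,
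\[
\int_{|\zeta|<2}(C-u_q)\,dA\le4\pi C .
\]
Fatou's lemma now shows that $\limsup_qu_q(\zeta)>-\infty$ for almost every $\zeta$ in this disk.

Choose such a $\zeta$ close to $1$. By Lemma \ref{l3.1}, $T_\om((F^\zeta)_s)$ is invertible for all sufficiently small $s\ne0$. The function $(F^\zeta)_s$ is uniformly close to $F$ and analytic. By Theorem \ref{t1.2} the corresponding almost periodic function has a canonical factorization.
\end{proof}

\section{Proof of Theorem \ref{t1.5}}

Let $A$ be the operator
\[
(Au)(y)=c_{-1}u(y+\nu)+c_0u(y)+c_1u(y-\alpha)
\]
on $L^2(0,\la)$. The kernel of $T(e_{-\la})$ and the cokernel of $T(e_\la)$ are both $L^2(0,\la)$. It follows that $T(G)$ is equivalent to the direct sum of $A$ and an identity operator. We study $A$ by means of Lemma \ref{l2.1}.

Let $x\in(0,\la)$ be generic. We sort the points $x+i\alpha-j\nu\in(0,\la)$ according to their \emph{level} $n=i+j$. The points of level $n$ form the set
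\[
Y_n=(x-n\nu+\gamma\Z)\cap(0,\la),
\]
which has $m$ or $m+1$ elements. Let $B$ be the operator on $\bigoplus_n\ell^2(Y_n)$ which sends $\delta_y$ to $\delta_{y+\alpha}+\delta_{y-\nu}$, where points outside $(0,\la)$ are dropped. It raises the level by one. Let $B_{n,T}$ be the restriction of $B^T$ to level $n$.

We have $|i-n\nu/\gamma|\le\la/\gamma$. Hence the diagonal operator with entries
\[
c_1^ic_{-1}^j(-\varrho/c_0)^n
\]
and its inverse are bounded uniformly in $x$. This operator transforms $A_x$ into $c_0(I-\varrho^{-1}B)$.

Two walks cannot change their order without meeting. By the Lindstr\"om--Gessel--Viennot lemma \cite{GV}, a minor of order $k$ of $B_{n,T}$ is therefore the number of sets of $k$ disjoint walks with the given initial and final points.

\begin{lemma}\label{l4.1}
There is a $T_0$, independent of $x$ and $n$, such that for $T\ge T_0$ all minors of $B_{n,T}$ of order $k\le m$ are at least one, and the rank of $B_{n,T}$ is $m$.
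\end{lemma}

\begin{proof}
Place $k\le m$ particles on $Y_n$. Call the $l$th particle from below \emph{settled} if it occupies the $l$th point of $Y_n$. Let $y\in(0,\gamma)$ be the lowest point of $Y_n$. Move the settled particles by $-\nu$ if $y>\nu$ and by $+\alpha$ if $y<\nu$. They then occupy the lowest points of $Y_{n+1}$, and these points exist because $k\gamma\le\la$.

Move all other particles by $-\nu$. If $l$ particles are settled, the others start at or above $y+(l+1)\gamma$ and arrive at or above $y+\alpha+l\gamma$. So they stay in $(0,\la)$ and there is no collision.

After at most $\lceil\la/\nu\rceil$ steps all particles are settled, and they remain so. Reversing time interchanges $\alpha$ and $\nu$. Hence any configuration can be reached from the settled one in $\lceil\la/\alpha\rceil$ steps. This proves the statement about minors.

If $\la/\gamma$ is an integer, every $Y_n$ has $m$ points. Otherwise this is the case when $x-n\nu$ lies in a certain arc modulo $\gamma$, and the irrational rotation visits this arc with bounded gaps. In both cases the rank is at most $m$ for large $T$.
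\end{proof}

We write $s_1\ge s_2\ge\dots$ for singular values, and put $r_0=\infty$ and $r_{m+1}=0$.

\begin{lemma}\label{l4.2}
There are numbers $r_1>\dots>r_m>0$ such that $s_k(B_{n,T})^{1/T}\to r_k$ and $N_k(x,T)^{1/T}\to r_1\cdots r_k$ as $T\to\infty$, uniformly in $n$ and in generic $x$. Moreover, there is a $\delta>0$ such that, for $k\le m$ and $T\ge T_0$,
\begin{equation}\label{mult}
\|\wedge^kB_{n-T,2T}\|\ge\delta\,\|\wedge^kB_{n,T}\|\,\|\wedge^kB_{n-T,T}\| .
\end{equation}
\end{lemma}

\begin{proof}
The number $N_k(x,T)$ is the sum of the entries of $\wedge^kB_{0,T}$. So it is comparable to $\|\wedge^kB_{0,T}\|=s_1\cdots s_k$. Let $T\ge T_0$. By Lemma \ref{l4.1}, any system of walks of length $T-T_0$ can be joined to any system starting at level $T$. Also $N_k(x,T)\le2^{kT_0}N_k(x,T-T_0)$. Hence
\[
2^{-kT_0}\le\frac{N_k(x,T+T')}{N_k(x,T)N_k(x-T\nu,T')}\le1 .
\]
This gives \eqref{mult}.

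The function $g_T=\log N_k(\cdot,T)\ge0$ is a $\gamma$-periodic step function, and
\[
g_{lT}(x)=\sum_{i=0}^{l-1}g_T(x-iT\nu)+O(l),
\]
with a constant independent of $T$. Since $T\nu/\gamma$ is irrational, the averages of $g_T$ along this orbit converge uniformly to the mean of $g_T$. Thus the upper and lower limits of $g_{T'}/T'$, taken uniformly in $x$, differ by $O(1/T)$. So they coincide. This proves the existence of the limits $r_1\ge\dots\ge r_m>0$.

The entries of $\wedge^kB_{n,T_0}$ lie between $1$ and $2^{kT_0}$. By Birkhoff's contraction theorem \cite{Bi}, a product of $l$ such matrices differs from a matrix of rank one by at most $C\tau^l$ times its norm, where $\tau<1$. For $k<m$ the quotient of the two largest singular values of $\wedge^kB_{n,T}$ is $s_{k+1}/s_k$. Hence $r_{k+1}<r_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.5}]
In the first step we assume that $r_{k+1}<\varrho<r_k$ for some $0\le k\le m$. Put $X=\varrho^{-T}B_{n,T}$ and $Y=\varrho^{-T}B_{n-T,T}$. There is an $\eps>0$ such that, for large $T$, both matrices satisfy $s_k\ge e^{\eps T}$ (if $k>0$) and $s_{k+1}\le e^{-\eps T}$.

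Let $U$ be the span of the first $k$ left singular vectors of $Y$, and let $V$ be the span of the first $k$ right singular vectors of $X$. Let $P_V$ be the orthogonal projection onto $V$. Up to a relative error $e^{-2\eps T}$, the matrices $\wedge^kX$ and $\wedge^kY$ have rank one. So \eqref{mult} yields $|\det(P_V|_U)|\ge\delta/2$ for large $T$. Consequently $\|P_Vu\|\ge(\delta/2)\|u\|$ for $u\in U$. (For $k=0$ this is trivial.)

Now let $(I-\varrho^{-1}B)v=g$, and put $g_n^*=\sum_{|i-n|\le T}\|g_i\|$. The vectors $v_n-Yv_{n-T}$ and $v_{n+T}-Xv_n$ have norm at most $C_Tg_n^*$. Hence
\[
\dist(v_n,U)\le e^{-\eps T}\|v_{n-T}\|+C_Tg_n^*,\qquad
\|P_Vv_n\|\le e^{-\eps T}\|v_{n+T}\|+C_Tg_n^* .
\]
Combining these estimates we obtain
\[
\|v_n\|\le Ce^{-\eps T}\big(\|v_{n-T}\|+\|v_{n+T}\|\big)+C_T'g_n^*,
\]
with $C$ independent of $T$. Fix $T$ with $Ce^{-\eps T}<1/4$ and take $\ell^2$-norms in $n$. This shows that $I-\varrho^{-1}B$ is bounded below, uniformly in $x$. The argument applies equally to the transpose. By Lemma \ref{l2.1}, $A$ is invertible, and by Theorem \ref{t1.2}, $G$ has a canonical factorization.

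In the second step we show that $A$ is not invertible if $\varrho=r_k$. Otherwise $\varrho$ is not in the spectrum of $B$. Conjugation with $\diag(e^{i\varphi n})$ transforms $B$ into $e^{i\varphi}B$. So the whole circle $|z|=\varrho$ is in the resolvent set, and the Riesz projection for the disk $|z|<\varrho$ commutes with these diagonal operators. It therefore preserves each level.

Thus $\ell^2(Y_0)$ is the direct sum of two subspaces, and for some $\eps>0$ we have $\|B^Tv\|\le C(\varrho e^{-\eps})^T\|v\|$ on the first and $\|B^Tv\|\ge C^{-1}(\varrho e^{\eps})^T\|v\|$ on the second. By the minimax principle, $s_k(B_{0,T})^{1/T}$ cannot tend to $\varrho$. This contradicts Lemma \ref{l4.2}.

In the last step we exclude noncanonical factorizations. Since $\det G=1$, their indices would be $\kappa$ and $-\kappa$ with $\kappa>0$. Then $T(G)$, and hence $A$, would have an infinite-dimensional kernel. We show that $\dim\ker A\le m+1$.

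Let $u_1,\dots,u_{m+2}\in\ker A$. On almost every orbit, a linear relation among the $u_i$ which holds at level $n$ holds at all later levels. At each level the space of such relations is nonzero, and it decreases as $n\to-\infty$. So the space of relations valid on the entire orbit is nonzero. This space is a measurable function of $x$ which is constant on orbits. The dense group $\alpha\Z+\nu\Z$ acts ergodically on $\R$, so the space is constant almost everywhere. Hence the $u_i$ are linearly dependent.
\end{proof}

\section{Application to symbols with two conjugate discontinuities}

We return to scalar symbols. Fix $\tau\in\T$, $\tau\ne\pm1$. Let $a$ be bounded and continuous on $\T\setminus\{\tau,\bar\tau\}$. We say that $a$ has the \emph{representatives} $a_1,a_2\in AP$ if
\[
a(t)-a_1(t/\tau)\to0\quad\text{and}\quad\wt a(t)-a_2(t/\tau)\to0\qquad\text{as }t\to\tau .
\]
Cutoff functions show that every pair $a_1,a_2$ occurs, and that a small change of the representatives can be produced by a small change of $a$. If $a$ is boundedly invertible, then $a_1$ and $a_2$ are invertible in $AP$. If $b$ has the representatives $b_1,b_2$, put
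\[
\Phi_\tau=\begin{pmatrix}a_1-b_1b_2/a_2&b_1/a_2\\-b_2/a_2&1/a_2\end{pmatrix}.
\]

\begin{theorem}\label{t5.1}
Let $a,b$ be as above, with $a$ boundedly invertible. Then $T(a)+H(b)$ is Fredholm if and only if $T(\Phi_\tau)$ is invertible. In particular:
\begin{itemize}
\item[(a)] Let the representatives have their frequencies in $\Z+\om\Z$. If $a_1$ and $a_2$ have different mean motions, then $T(a)+H(b)$ is not Fredholm. Among the pairs $(a,b)$ for which the mean motions agree, those with $T(a)+H(b)$ Fredholm form an open and dense set.
\item[(b)] Let $a_1=a_2=e_{-\la}$, $b_1=0$ and $b_2=-e_{-\la}f$, with $f$ as in \eqref{tri}. Then $T(a)+H(b)$ is Fredholm if and only if $\varrho\notin\{r_1,\dots,r_m\}$.
\end{itemize}
\end{theorem}

\begin{proof}
The reduction to $\Phi_\tau$ is a standard localization. Choose a continuous nonvanishing $u$ with $u(\tau)=1$ and $u(\bar\tau)=-1$. Then $(1+u/\wt u)b$ is continuous. Modulo compact operators we therefore have
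\[
T(u)\big(T(a)+H(b)\big)T(u^{-1})=T(a)+H(bu/\wt u)=T(a)-H(b).
\]
By Proposition \ref{p1.1}, $T(a)+H(b)$ is Fredholm if and only if $T(\Phi)$ is.

The function $\Phi$ is invertible and is continuous except at $\tau$ and $\bar\tau$. Its representative at $\tau$ is $\Phi_\tau$. A direct computation gives $\Phi=W\wt\Phi^{-1}W$, where $W$ interchanges the two coordinates. So, after a rotation, its representative at $\bar\tau$ is $W\wt\Phi_\tau^{-1}W$. By the local principle for Toeplitz operators \cite{BS}, $T(\Phi)$ is Fredholm if and only if $T(\Phi_\tau)$ and $T(\wt\Phi_\tau^{-1})$ are. These two operators are simultaneously Fredholm, and by Theorem \ref{t1.2} this means that $T(\Phi_\tau)$ is invertible.

For (a), note that $\det\Phi_\tau=a_1/a_2$. The map $(a_1,a_2,b_1,b_2)\mapsto\Phi_\tau$ is a homeomorphism onto the open set of invertible matrix functions with invertible lower right entry. So the assertion follows from Theorems \ref{t1.2} and \ref{t1.4}(b). In case (b) we have $\Phi_\tau=G$, and Theorem \ref{t1.5} applies.
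\end{proof}

\end{document}
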